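# Type IIB supergravity backgrounds with more than sixteen Killing spinors

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $(M,g)$ be a background of type IIB supergravity and let $\mathfrak k=\mathfrak g+\mathcal S$ be its Killing superalgebra. When $\dim\mathcal S>16$, the background is known to be locally homogeneous. We determine its local geometry: it is $AdS_5\times S^5$, a homogeneous plane wave, or a Gödel universe. No ansatz and no compactness assumption is made. The proof has two parts. First, the squares of Killing spinors generate a pointed invariant cone, so $\mathfrak g$ is an extension of a reductive Lie algebra by one of Heisenberg type; a maximum principle then controls its compact simple ideals. Second, an odd root vector annihilated by a generic null vector is shown to be a pure spinor. This gives a trace identity which singles out $AdS_5\times S^5$.

**Contents.** Introduction. 1. Preliminaries. 2. Invariant null vector fields. 3. Simple ideals of the even part. 4. Heisenberg ideals with compact isotropy. 5. Odd root vectors and null directions. 6. Ample blocks and Schrödinger subalgebras. 7. The classification.

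## Introduction

Solutions of supergravity theories are sorted by the number $N$ of their Killing spinors, and they become more rigid as $N$ grows. In type IIB supergravity $N\le 32$. The backgrounds with $N=32$ were classified in [9], and they are the only ones with $N>28$ (see [15]). Those with $N=28$ are the plane waves of Bena and Roiban (see [2, 13]). If $N>16$, the Killing superalgebra constructed in [7] acts transitively (see [8]). In the range $16<N<28$, further classification results have been obtained for warped products (see [1, 17, 18] and the review [14]). Recent rigidity results for the parallel problem in eleven dimensions are in [5].

This paper determines the local geometry of all type IIB backgrounds with $N>16$. By Theorem 1.4, apart from $AdS_5\times S^5$ there are only the homogeneous plane waves (see [3])

$$g=2\,du\,dz+\langle e^{uf}A_0e^{-uf}x,x\rangle\,du^2+|dx|^2,\qquad x\in\mathbb R^8,\quad f\in\mathfrak{so}(8),\tag{0.1}$$

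and the Gödel universes

$$g=-\big(dt+\tfrac12\omega_{ij}x^idx^j\big)^2+|dx|^2,\qquad x\in\mathbb R^9,\tag{0.2}$$

where $A_0$ is a constant symmetric matrix and $\omega\ne0$ is a constant skew matrix. Both families occur. Plane waves with 24 and 28 Killing spinors are given in [2]. A Gödel universe with 20 Killing spinors is obtained from the solution in [10, §7] by reduction and T-duality along flat directions (see also [16, §2.4]).

The homogeneity theorem of [8] rests on a dimension count. We use a stronger consequence of the same count: every future null vector is the value of a Killing field which is causal everywhere. The cone generated by the squares of odd elements, studied for abstract superalgebras in [22], is therefore mapped onto the solid light cone.

Section 2 treats invariant null vector fields, which lead to plane waves or to superalgebras of Schrödinger type. Section 3 studies the simple ideals of $\mathfrak g$. Its main tool is a pair of coclosed one-forms, bilinear in the Killing spinors, which is particular to the type IIB theory. Section 4 obtains the Gödel universes. Section 5 proves the trace identity, and Section 6 applies it to the simple and Schrödinger superalgebras. Section 7 assembles these results.

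## 1. Preliminaries

### 1.1. Spinors and Witt decompositions

Let $V$ be Minkowski space of signature $(-,+,\dots,+)$ and dimension 10. We identify vectors and one-forms. The real half-spin modules $S_\pm$ are dual under a pairing $(\cdot,\cdot)$. For $a,b\in S_+$ the expression $(a,\Phi\cdot b)$ is symmetric if $\Phi$ is a one-form and skew if $\Phi$ is a three-form.

Define $\kappa(a,b)\in V$ by $\langle\kappa(a,b),w\rangle=(a,w\cdot b)$. For $a\neq0$ the vector $\kappa(a,a)$ is non-zero, null and future directed, and $\kappa(a,a)\cdot a=0$. By polarization,

$$\kappa(a,b)=0\ \Longrightarrow\ \kappa(a,a)\cdot b=0.\tag{1.1}$$

Fix a Witt decomposition $V=\mathbb Rv+\mathbb Rv^*+E$ with $v,v^*$ null. The kernel $\ker v\subset S_+$ of Clifford multiplication and the quotient $S_+/\ker v\cong v\cdot S_+$ are the two half-spin modules of $\mathfrak{so}(E)$. The *null rotations* $v\wedge x$, $x\in E$, map the second to the first by Clifford multiplication (see [23, §1.4] for this triangular model). On $\ker v$ the map $\kappa$ is a Euclidean product times $v$. Moreover

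$$v\cdot(Aa)=-(Av)\cdot a\qquad (A\in\mathfrak{so}(V),\ a\in\ker v).\tag{1.2}$$

We use the following standard facts on pure spinors.

- The annihilator in $E_{\mathbb C}$ of a non-zero complex half-spinor of $E$ has dimension 0 or 4. In the second case the spinor is *pure*.
- The annihilators of two independent half-spinors of the same chirality meet in dimension at most 2.
- A subspace of $S_+\otimes\mathbb C$ on which $\kappa$ vanishes has dimension at most 5.

Every form decomposes according to its weights under the *boost* $v\wedge v^*$:

$$\Phi=v^*\wedge\Phi_-+\Phi_0+v\wedge\Phi_+,\qquad\Phi_\pm\in\Lambda E.\tag{1.3}$$

The type IIB spinor module is $S=S_+\otimes\mathbb R^2$. For $s=(s_1,s_2)\in S$ put $s_\theta=\cos\theta\,s_1+\sin\theta\,s_2$ and

$$K^\theta(s,t)=\kappa(s_\theta,t_\theta),\qquad K=K^\theta+K^{\theta+\pi/2},\qquad L^\theta=2K^\theta-K .$$

The Dirac current $K$ does not depend on $\theta$.

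### 1.2. Type IIB backgrounds

Let $\mathcal S$ be the space of Killing spinors of a background. Throughout the paper $N=\dim\mathcal S>16$. We work near a point $o$, put $V=T_oM$, and identify $\mathcal S$ with a subspace of $S$ by evaluation at $o$.

By [7], the currents $[s,t]=K(s,t)$ span a Lie algebra $\mathfrak g$ of Killing fields which preserve all the bosonic fields. With the spinorial Lie derivative $[X,s]=\nabla_Xs-(\nabla X)s$, the space $\mathfrak k=\mathfrak g+\mathcal S$ is a Lie superalgebra. By [8], $\mathfrak g$ is transitive. Hence the axion and the dilaton are constant, and we set them to zero by an $SL(2,\mathbb R)$ transformation.

The *flux* $\Phi=(H,H',F)$ then consists of two closed three-forms and a self-dual five-form. Put $G=H-iH'$. Let $\lambda_1=\sigma_1$, $\lambda_2=i\sigma_2$, $\lambda_3=\sigma_3$ act on $\mathbb R^2$. The Killing spinor equations are (see [7, (7)])

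$$\nabla_xs=-\tfrac14(\iota_xH)\lambda_3s+\tfrac18H'x\lambda_1s-\tfrac1{16}Fx\lambda_2s,\qquad (H\lambda_3+H'\lambda_1)s=0 .\tag{1.4}$$

The second equation says that $G\cdot(s_1+is_2)=0$. Since $N>16$,

$$G\text{ has rank at most }7\text{ on }S_+\otimes\mathbb C.\tag{1.5}$$

The field equations express $dF$ and $d{*G}$ as wedge products of fluxes. They also give

$$\mathrm{Ric}(x,y)=\tfrac12\mathrm{Re}\langle\iota_xG,\iota_y\bar G\rangle-\tfrac18\langle G,\bar G\rangle\langle x,y\rangle+\tfrac14\langle\iota_xF,\iota_yF\rangle,\qquad\langle G,G\rangle=0,\tag{1.6}$$

where the products are complex bilinear. In the notation (1.3), $\mathrm{Ric}(v,v)$ is a positive definite quadratic form in $\Phi_-$. If $\Phi_-=0$, then $\mathrm{Ric}(v,v^*)$ is a definite quadratic form in $\Phi_0$. In particular the flux of a Ricci-flat background vanishes.

The duality group $SO(2)$ rotates $(s_1,s_2)$ and $(H,H')$. For $s,t\in\mathcal S$ we have

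$$dL^\theta(s,t)=-\iota_{[s,t]}H^\theta,\qquad \operatorname{div}L^\theta(s,t)=0,\tag{1.7}$$

where $H^\theta$ runs through the unit combinations of $H$ and $H'$. By duality it suffices to take $\theta=0$. The first identity is then [7, (10)]. For the second, (1.4) shows that the Dirac operator maps $s$ to a multiple of $H\lambda_3s$. So the divergence of $L^0(s,s)$ is a multiple of $(s,H\cdot s)=0$.

### 1.3. Ample subalgebras

By a *subalgebra* we mean a subalgebra $\mathfrak k'=\mathfrak g'+\mathcal S'$ of $\mathfrak k$ with $\mathfrak g'=[\mathcal S',\mathcal S']$. Its isotropy algebra at $o$ is denoted by $\mathfrak h\subset\mathfrak{so}(V)$. For $\mu\in\mathfrak g'^*$ and $v\in V$ put

$$B_\mu(s,t)=\mu([s,t]),\qquad\mu_v(X)=-\langle v,X_o\rangle .$$

If $v$ is future timelike, $B_{\mu_v}$ is positive definite. If $v$ is future null, it is positive semidefinite with kernel $\mathcal S'_v=\mathcal S'\cap\ker v$. From now on $v$ denotes a future null vector.

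**Definition 1.1.** A subalgebra is **ample** if $\mathcal S'_v\neq0$ for all $v$.

**Lemma 1.2.**

*(a) The superalgebra $\mathfrak k$ is ample. If $\mathcal S$ is the direct sum of the odd parts of commuting subalgebras, one of them is ample.*

*(b) If $\mathfrak k'$ is ample, then for each $v$ there is an everywhere causal $X\in\mathfrak g'$ with*
$$X_o=v,\qquad\mu_v([X,\mathfrak g'])=0,\qquad\nabla_vX=0.\tag{1.8}$$
*In particular $\mathfrak g'$ is transitive.*

*(c) If $\mathfrak k'$ is ample and $\xi$ is a $\mathfrak g'$-invariant vector field, the symmetric part of $\nabla\xi$ is a multiple of the identity.*

*Proof.* The kernel of $v$ in $S$ has dimension 16, so it meets $\mathcal S$. For a commuting decomposition, $B_{\mu_v}$ is block diagonal. One of the determinants of its blocks vanishes identically, because the null cone is irreducible. This proves (a).

For (b) take $X=[s,s]$ with $s\in\mathcal S'_v$ suitably normalized. Then $\mu_v([Y,X])=2B_{\mu_v}([Y,s],s)=0$ for all $Y$, and this is equivalent to $\nabla_vX=0$.

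For (c), note that $\langle\nabla_v\xi,v\rangle=\langle\nabla_\xi X,v\rangle=0$ for all null $v$. $\square$

We often use two elementary facts. First, a Lie algebra of vector fields which commutes with a transitive Lie algebra is isomorphic to a subquotient of it. Second, a non-trivial orbit of a compact simple Lie algebra has dimension at least 2, and at least 4 if the rank is at least 2. The short lists of low-dimensional orbits used below are read off from the classification of maximal subalgebras of compact simple Lie algebras.

### 1.4. The invariant cone

Let $\mathfrak k'$ be a subalgebra. The squares $[s,s]$ generate a closed invariant convex cone $C$ which spans $\mathfrak g'$. The cone is pointed, since its non-zero elements are future causal vector fields.

By Spindler's structure theorem (see [21, §VIII.2]), a Lie algebra with such a cone has a compactly embedded Cartan subalgebra $\mathfrak t$ and a decomposition

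$$\mathfrak g'=\mathfrak l\oplus U,\qquad\mathfrak u=\mathfrak z\oplus U,\qquad U=[\mathfrak t,\mathfrak u]=[\mathfrak l,\mathfrak u],\qquad[U,U]\subset\mathfrak z.\tag{1.9}$$

Here $\mathfrak z$ is the centre, $\mathfrak u$ is the nilradical, and $\mathfrak l\supset\mathfrak t$ is reductive. Each simple ideal of $\mathfrak l$ is compact or Hermitian. We denote by $W\subset V$ the tangent space of the orbit of $\mathfrak u$.

**Lemma 1.3.**

*(a) The algebra $\mathfrak t$ acts on $\mathcal S'$ semisimply with imaginary weights. If $\mathfrak l$ is compact, there is an $\mathfrak l$-invariant $\mu$ with $B_\mu$ positive definite, and the centre of $\mathfrak l$ meets the interior of $C$.*

*(b) If $0\ne y\in U$ and $X$ is interior to $C$, then $[y,[y,X]]$ is a non-zero causal central element. These elements span $[U,U]$.*

*(c) $[[U,U],\mathcal S']=0$ and $[U,[U,\mathcal S']]=0$.*

*Proof.* Part (a) follows by averaging interior points of $C$ and of its dual cone over a compact group.

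For (b), the curve $X+t[y,X]+\frac12t^2[y,[y,X]]$ lies in $C$ for all $X\in C$, so its leading coefficient lies in $C$. If this coefficient vanishes at an interior point, it vanishes for all $X$. Since $C$ contains no line, $y$ is then central, which is false. Taking $X\in\mathfrak t$ and polarizing gives the last claim of (b).

For (c), the ideal $U+[U,U]$ is contained in the commutator of $\mathfrak g'$ with its radical, so it acts nilpotently on $\mathcal S'$. By (a), $[U,U]$ acts trivially. Finally, the square of $e^{t\,\mathrm{ad}\,y}s$ has degree at most 2 in $t$. Non-zero spinors have non-zero squares, so $e^{t\,\mathrm{ad}\,y}s$ has degree at most 1. $\square$

By (b), the form $\mu([\cdot,\cdot])$ is non-degenerate on $U$ whenever $\mu$ is positive on the non-zero elements of $C\cap[U,U]$.

### 1.5. Aim of the paper

We call a background a **homogeneous plane wave** if locally it has the metric (0.1) and the flux $du\wedge e^{uf}\Theta_0$, with $\Theta_0$ constant in $\Lambda\mathbb R^8$. This includes Minkowski space and the Cahen-Wallach spaces. Our goal is the following theorem.

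**Theorem 1.4.** *A type IIB background with more than 16 Killing spinors is locally one of the following:*

1. *the maximally supersymmetric background $AdS_5\times S^5$;*
2. *a homogeneous plane wave;*
3. *a background with the Gödel metric (0.2).*

## 2. Invariant null vector fields

In this section $\mathfrak k'$ is an ample subalgebra. Its isotropy is called *compact* if it fixes a timelike vector. Otherwise there are two possibilities for the algebraic hull $\bar{\mathfrak h}\subset\mathfrak{so}(V)$. Either it contains a boost, or it fixes a null vector $\xi$ and contains a null rotation $\xi\wedge x$. The hull preserves every invariant tensor.

### 2.1. Null rotations

**Lemma 2.1.** *Let $\xi$ be an invariant null vector field and assume that $\bar{\mathfrak h}$ contains a null rotation $\xi\wedge x$. Then $\xi$ is Killing and $d\xi=\xi\wedge a$ with $a\perp\xi$. If $d\xi\neq0$, the coadjoint orbit of $\mu_\xi$ has dimension 2 and is stable under dilations.*

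*Proof.* By Lemma 1.2, $\nabla\xi=k\,\mathrm{Id}+A$ with $A$ skew. Since $\xi$ is null, $A\xi=k\xi$. The equation $0=[A,\xi\wedge x]=k\,\xi\wedge x+\xi\wedge Ax$ gives $k=0$.

Invariance of the Ricci tensor under $\xi\wedge x$ gives $\mathrm{Ric}(\xi,\xi)=0$. By Bochner's formula $\langle A,A\rangle=0$, so $A$ is a null rotation about $\xi$. The last statement holds because $d\xi(X,Y)=\pm\mu_\xi([X,Y])$ at $o$. $\square$

**Lemma 2.2.** *Assume that the flux is fixed by $j\ge1$ independent null rotations about $\xi$. Then, in the decomposition (1.3) for $\xi$, we have $\Phi_-=0$ and $\Phi_0$ is invariant under $\mathfrak{so}(1,j+1)$. If $j\ge4$, then $\Phi_0=0$.*

*Proof.* Each component of (1.3) is fixed separately. In an $\mathfrak{sl}_2$-module, a vector killed by the raising operator has non-negative weight, and it is invariant if its weight is zero. This gives the first statement.

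If $j\ge4$, then $F_0=0$ and $G_0$ is a three-form on $\mathbb C^4$. Such a form has rank at least 8 on $S_+\otimes\mathbb C$ unless it vanishes. But $G_0$ is a limit of boosts of $G$, so (1.5) gives $G_0=0$. $\square$

### 2.2. Plane waves

**Lemma 2.3.** *If the radical of $\mathfrak g'$ is transitive, every vector in $W^\perp$ extends to an invariant parallel vector field.*

*Proof.* The hypothesis gives $[\mathfrak g',\mathfrak g']\subset\mathfrak h+\mathfrak u$. So for $w\in W^\perp$ the functional $\mu_w$ is a character, and $w$ extends to a closed invariant one-form. By Lemma 1.2, $\nabla w$ is a multiple of the identity. It vanishes because $w$ has constant length. $\square$

**Proposition 2.4.** *If $\mathfrak g'$ preserves a parallel null vector field $\xi$, the background is a homogeneous plane wave.*

*Proof.* We have $\mathrm{Ric}(\xi,\cdot)=0$, so $\Phi=\xi\wedge\Theta$ by (1.6). For $x\perp\xi$, the right-hand side of the first equation (1.4) lies in $\ker\xi$, and it vanishes if $s\in\ker\xi$. Hence the spinors in $\xi\cdot\mathcal S$ and in $\mathcal S\cap\ker\xi$ are parallel along the leaf of $\xi^\perp$ through $o$.

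These spinors span more than half of the direct sum of two copies of each half-spin module of $E$. A non-zero element of $\mathfrak{so}(E)$ annihilates at most half of this sum. Therefore the wave front, that is, the quotient of the leaf by the flow of $\xi$, is flat.

The kernel of the character $\mu_\xi$ acts transitively on the wave front. A Levi subalgebra acts by Euclidean motions and so has a fixed point. Thus the radical of $\ker\mu_\xi$ is transitive on the wave front, and the orbits of the radical of $\mathfrak g'$ span $V$ together with $\xi$. Their space has dimension at most one. If it has dimension one, it carries the invariant vector field $\xi$, and the Levi subalgebra acts trivially on it, which is absurd. Hence the radical is transitive.

By Lemma 2.3, $\mathfrak n=\mathfrak u+W^\perp$ is a Lie algebra of Killing fields. If $W\cap W^\perp\neq0$, we replace $\xi$ by a generator of this line. Then $\mathfrak n\cap\ker\mu_\xi$ spans $\xi^\perp$. The derived algebra $[U,U]$ of $\mathfrak n$ is spanned by causal fields orthogonal to $\xi$, so it lies in $\mathbb R\xi$.

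By Koszul's formula, $\nabla Y$ is a null rotation about $\xi$ for every $Y\in\mathfrak n\cap\ker\mu_\xi$. For two such fields, $R(Y,Y')$ is a combination of $[\nabla Y,\nabla Y']$ and $\nabla[Y,Y']$, so it vanishes. A curvature tensor with $R(\xi^\perp,\xi^\perp)=0$ is fixed by null rotations about $\xi$, and hence $\nabla_YR=0$. These two conditions characterize plane wave metrics (see [11]).

On each wave front $\Theta$ is closed, coclosed and of constant norm, so it is constant. Finally take $X$ as in (1.8) with $\langle X,\xi\rangle\neq0$. Along its integral geodesic, $\nabla X$ is a parallel element of $\mathfrak{so}(E)$. Since $X$ preserves the curvature and the flux, both have the stated dependence on $u$ in Brinkmann coordinates centred on this geodesic. $\square$

### 2.3. Schrödinger subalgebras

A **block** is a subalgebra $\mathfrak s$ which is a central extension of a real form of a basic classical simple Lie superalgebra $\bar{\mathfrak s}$. Its even part is reductive by (1.9).

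**Proposition 2.5.** *Assume that $U\neq0$, that the isotropy is not compact, and that $\mathfrak g'$ has no non-compact simple ideal. Then either the background is a homogeneous plane wave, or there is an ample subalgebra*
$$\big(\mathfrak s_{\bar0}+U'+\mathbb R\xi\big)+\big(\mathfrak s_{\bar1}\oplus[U',\mathfrak s_{\bar1}]\big)\tag{2.1}$$
*with the following properties.*

*(a) $\mathfrak s$ is a block and $\mathfrak s_{\bar0}=\mathfrak a\oplus\mathfrak q$, with $\mathfrak a\cong\mathfrak{sl}_2(\mathbb R)$ and $\mathfrak q$ compact. As $\mathfrak a$-modules, $\mathfrak s_{\bar1}$ is a sum of doublets and $[U',\mathfrak s_{\bar1}]$ is trivial.*

*(b) $U'=\mathbb R^2\otimes\mathbb R^l$ with $l\in\{1,2\}$, and $\mathfrak q$ acts on it through $\mathfrak{so}(l)$. The field $\xi$ is null and central, and it spans $[U',U']$.*

*(c) The isotropy contains $l+1$ independent null rotations about $\xi$, and $\Phi_0\neq0$.*

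*(d) The local orbit space $\Sigma$ of $\mathfrak b=\mathfrak a+U'+\mathbb R\xi$ has dimension $7-l$. The algebra $\mathfrak q$ acts transitively on $\Sigma$, and each of its simple ideals acts non-trivially.*

*(e) For $v\notin\mathbb R\xi$ there is $\varphi\in\exp\mathrm{ad}\,U'$ such that $\mu=\mu_v\circ\varphi$ vanishes on $U'$ and $\ker B_\mu\subset\mathfrak s_{\bar1}$.*

We call (2.1) a **Schrödinger subalgebra**.

*Proof.* By Lemma 1.3, $[U,U]$ is spanned by invariant causal fields. Since $\mathfrak h$ fixes no timelike vector, $[U,U]=\mathbb R\xi$ with $\xi$ null, and Lemma 2.1 applies. By Proposition 2.4 we may assume $d\xi\neq0$.

For $y\in U$ and $X\in C$ the function $\mu_\xi(e^{t\,\mathrm{ad}\,y}X)$ is affine and non-negative. So $\mu_\xi(U)=0$. By Lemma 2.1, $\mu_\xi$ is a nilpotent element of an ideal $\mathfrak a\cong\mathfrak{sl}_2(\mathbb R)$ of $\mathfrak l$. Choose a standard triple of $\mathfrak a$ whose raising element $e$ fixes $\mu_\xi$, and grade $\mathfrak k'$ by its semisimple element.

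If $y\in U$ has degree $k$, Lemma 1.3(b) shows that $\mathfrak l$ has an element of degree $-2k$. If $s\in\mathcal S'$ has degree $k$, then $[s,s]\ne0$ has degree $2k$. So only the degrees $0,\pm1$ occur in $U$ and in $\mathcal S'$. Put
$$U'=U_1\oplus U_{-1},\qquad l=\dim U_1,\qquad\mathfrak s_{\bar1}=\mathcal S'_1\oplus\mathcal S'_{-1}.$$
We have $l\geq1$ because $\mathfrak a$ is not an ideal of $\mathfrak g'$. The ideal generated by the elements of non-zero degree is (2.1).

The $\mathfrak a$-module $[\mathfrak s_{\bar1},\mathfrak s_{\bar1}]$ is the sum of $\mathfrak a$ and a trivial module $\mathfrak q$. The bracket $\mathcal S'_1\times\mathcal S'_1\to\mathbb Re$ is a definite $\mathfrak q$-invariant form. Hence an ideal of $\mathfrak s_{\mathbb C}$ with non-zero odd part contains $\mathfrak a$ and is everything, while a purely even ideal is central. By Kac's classification [19], $\mathfrak s$ is a block. The algebra $\mathfrak q$ also preserves the definite form $[y,[y,e]]$ on $U_{-1}$. This proves (a) and (b), except for the bound on $l$.

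For (e), $\varphi$ exists because $\mu_v([\cdot,\cdot])$ is non-degenerate on $U'$. The spaces $\mathcal S'_0$ and $\mathfrak s_{\bar1}$ are then $B_\mu$-orthogonal. For $s\in\mathcal S'_0$ we have $\mu_\xi(\varphi[s,s])=\mu_\xi([s,s])=0$, whereas $\langle\xi,v\rangle\ne0$. So $B_\mu$ has no kernel in $\mathcal S'_0$. This proves (e) and shows that (2.1) is ample.

The field $\pm e$ is causal, and it is orthogonal to $\xi$ at $o$. So $e\in\mathfrak h+\mathbb R\xi$, and its component in $\mathfrak h$ is a null rotation. A null rotation maps $\xi^\perp$ to $\mathbb R\xi$, and therefore $U_1=[e,U_{-1}]\subset\mathfrak h+\mathbb R\xi$. This gives $l+1$ null rotations.

Suppose that $\Phi_0=0$. Then $\nabla_\xi s=0$ by (1.4), and $0=[\xi,s]=-(\nabla\xi)s$ forces $\mathcal S'\subset\ker\xi$. This contradicts ampleness. So (c) holds, and $l\le2$ by Lemma 2.2.

An element of $\mathfrak h\cap\mathfrak b$ fixes $\mu_\xi$, so its $\mathfrak a$-component lies in $\mathbb Re$. It has no component in $U_{-1}$, since $\xi\notin\mathfrak h$. Thus the orbits of $\mathfrak b$ have dimension $l+3$. A simple ideal of $\mathfrak q$ commutes with $\mathfrak b$ and is not a subquotient of $\mathfrak b$, so it is not tangent to these orbits. This proves (d). $\square$

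## 3. Simple ideals of the even part

In this section the notation of §1.4 refers to the full superalgebra $\mathfrak k$. Let $\mathfrak c$ be a simple ideal of $\mathfrak g$, and let $\mathfrak m$ be the largest ideal of $\mathfrak k$ whose even part commutes with $\mathfrak c$. For decompositions of superalgebras with completely reducible odd part, compare [6].

### 3.1. The associated quotient

We use the theorem of Kac and Cheng [19, 4]: a non-abelian minimal ideal of a finite-dimensional complex Lie superalgebra has the form $\bar{\mathfrak s}\otimes\Lambda(k)$ with $\bar{\mathfrak s}$ simple, and its derivation algebra is $\mathrm{Der}(\bar{\mathfrak s})\otimes\Lambda(k)+\mathrm{Der}\,\Lambda(k)$. Odd derivations of basic classical superalgebras are inner, and $\mathfrak{psq}(n)$ has a one-dimensional space of odd outer derivations (see [19, §5.1]).

**Lemma 3.1.** *One of the following holds.*

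- *Basic type: $\mathfrak k/\mathfrak m$ is a real form of a basic classical simple superalgebra.*
- *Tangent type: $\mathfrak k/\mathfrak m$ has even part $\mathfrak c$ and odd part $\mathcal R\oplus\mathbb RQ$, with $\mathcal R\cong\mathfrak c$, $[\mathcal R,\mathcal R]=0$ and $[Q,\mathcal R]=\mathfrak c$.*
- *Queer type: $\mathfrak k/\mathfrak m$ has even part $\mathfrak c$, a form of $\mathfrak{sl}(n)$ with $n\ge3$, and odd part $\mathcal R$ or $\mathcal R\oplus\mathbb RQ$. Here $\mathcal R\cong\mathfrak c$, and its bracket is the trace-free anticommutator.*

*In all cases $U\subset\mathfrak m$.*

*Proof.* Every non-zero ideal of $(\mathfrak k/\mathfrak m)_{\mathbb C}$ contains $\mathfrak c$. So there is a unique minimal ideal $\bar{\mathfrak s}\otimes\Lambda(k)$, and the quotient acts faithfully on it.

Since $\mathfrak c$ is an ideal of the even part, it commutes with the nilradical of the even part. This excludes the Cartan types. It also shows that either $k=0$, or $k=1$ and $\bar{\mathfrak s}=\mathfrak c_{\mathbb C}$. The periplectic series is excluded because, by Lemma 1.3(a), the set of odd weights is symmetric.

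The list now follows from the description of the derivations, since $\mathfrak k$ is generated by its odd part. In each case the even part of the quotient is reductive, so $U\subset\mathfrak m$. $\square$

**Lemma 3.2.** *Assume that $\mathfrak c$ is non-compact, or that $\mathfrak c$ has basic type and $\mathfrak g$ is reductive. Then $[\mathfrak c,\mathcal S]$ is the odd part of a block $\mathfrak s$, with $\mathcal S=\mathfrak s_{\bar1}\oplus\mathfrak m_{\bar1}$ and $[\mathfrak s,\mathfrak m]=0$.*

*Proof.* We first show that $\mathfrak c$ has basic type and acts trivially on $\mathfrak m$.

Suppose that $\mathfrak c$ is non-compact. It preserves every form $B_\mu$ on $\mathfrak m_{\bar1}$, including the definite ones, so it acts trivially there. The module $\mathcal S$ contains no copy of the adjoint module: a top eigenvector of a hyperbolic element of $\mathfrak c$ would have square zero. So the type is basic.

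Suppose that $\mathfrak g$ is reductive, and take a $\mathfrak g$-invariant complement $\mathcal S'$ of $\mathfrak m_{\bar1}$. Then $[\mathfrak m_{\bar0},\mathcal S']=0$. By the Jacobi identity $[\mathcal S',\mathcal S']$, which contains $\mathfrak c$, acts trivially on $\mathfrak m_{\bar1}$.

The odd part of a basic classical superalgebra has no $\mathfrak c$-invariants, so $\mathcal S=[\mathfrak c,\mathcal S]\oplus\mathfrak m_{\bar1}$. Finally $[[\mathfrak c,\mathcal S],\mathfrak m]\subset\mathfrak m\cap[\mathfrak c,\mathfrak k]=0$. $\square$

### 3.2. A maximum principle

**Lemma 3.3.** *Assume that $\mathfrak l$ is compact and that the centre of $\mathfrak k$ contains a non-zero causal field $Z$. If $\mathcal A,\mathcal A'\subset\mathcal S$ are $\mathfrak c$-submodules with $[\mathfrak c,[\mathcal A,\mathcal A']]=0$, then*
$$K^\theta([Y,s],t)+K^\theta(s,[Y,t])=0\qquad(Y\in\mathfrak c,\ s\in\mathcal A,\ t\in\mathcal A').\tag{3.1}$$

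*Proof.* Let $\mathcal D$ be the kernel of the bracket $S^2\mathcal S\to\mathfrak g$. It suffices to prove that $L^\theta(x)=0$ for $x\in[\mathfrak c,\mathcal D]$.

By (1.7) the one-form $L^\theta(x)$ is closed and coclosed for $x\in\mathcal D$. For $Y\in\mathfrak c$ we have $L^\theta(Yx)=d\,\iota_YL^\theta(x)$. The Casimir operator of $\mathfrak c$ is invertible on $[\mathfrak c,\mathcal D]$. Hence on this module $L^\theta(x)=dh_x$, where the function $h_x$ depends $\mathfrak g$-equivariantly on $x$. The functions $h_x$ form a finite-dimensional $\mathfrak g$-module without $\mathfrak c$-invariants. They satisfy $\Box h_x=0$ and $Zh_x=0$.

Suppose that this module is non-zero. Then its subspace of $U$-invariants is a non-zero $\mathfrak l$-module. Let $h_i$ be an orthonormal basis of it for an invariant Euclidean product. The function $\sum h_i^2$ is $\mathfrak g$-invariant and hence constant. Applying $\Box$ gives $\sum\langle dh_i,dh_i\rangle=0$.

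Each $dh_i$ is orthogonal to the causal vector $Z$, so each $dh_i$ is a multiple of $Z$. The equivariant map $(h_i)$ therefore has rank at most one. But its image contains an open part of a non-trivial orbit of $\mathfrak c$, which is a contradiction. $\square$

In particular (3.1) holds on $\mathfrak m_{\bar1}\times\mathcal S$. Let $\mathcal P$ be the space of $\mathfrak c$-invariants in $\mathfrak m_{\bar1}$, and put $\mathcal R=[\mathfrak c,\mathcal S]$. Under the hypotheses of the lemma, $K^\theta(\mathcal P,\mathcal R)=0$. If $\mathcal P\neq0$, then by (1.1), for generic $\theta$ there is a null vector $\xi_\theta$ such that

$$\mathcal P_\theta\text{ and }\mathcal R_\theta\text{ are orthogonal subspaces of }\ker\xi_\theta\cong\mathbb R^8.\tag{3.2}$$

Here $\mathcal P_\theta$ and $\mathcal R_\theta$ are the images under $s\mapsto s_\theta$. Note that a spinor is determined by two of its components $s_\theta$.

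### 3.3. Compact simple ideals

**Proposition 3.4.** *If $\mathfrak l$ is compact, $\mathfrak g$ has no simple ideal of tangent or queer type.*

*Proof.* Lift the odd part of $\mathfrak k/\mathfrak m$ to $\mathcal S$ equivariantly under $\mathfrak c$, and write $\psi_x$, $x\in\mathfrak c$, for the adjoint part. Fix a Cartan subalgebra of $\mathfrak c$.

A non-zero weight space in $\mathfrak m_{\mathbb C}$ is purely odd. So it is annihilated by the odd elements of weight zero, and hence by their brackets. In the tangent case the brackets $[Q,\psi_x]$ span the Cartan subalgebra. In the queer case the brackets $[\psi_x,\psi_{x'}]$ with $x\perp x'$ do. Thus $\mathfrak c$ acts trivially on $\mathfrak m$. It follows that
$$\mathcal P=\mathfrak m_{\bar1},\qquad\mathcal R\cong\mathfrak c,\qquad[\mathcal R,\mathfrak m]=0,\qquad N\le\dim\mathcal P+\dim\mathcal R+1.$$

Let $Z$ be the sum of the squares of an orthonormal basis of $\mathcal R$. It is causal, lies in $\mathfrak m$, and commutes with $\mathfrak m$ and $\mathcal R$. By the Jacobi identity $[Z,Q]\in\mathcal R\cap\mathfrak m=0$. So $Z$ is central and Lemma 3.3 applies.

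In the tangent case (3.1) also holds on $\mathcal R\times\mathcal R$. So for generic $\theta$ the space $\mathcal R$ embeds in the kernel of a null vector in $S_+$. Together with (3.2) this gives $\dim\mathcal P\le2(8-\dim\mathcal R)$. Hence $N\le17-\dim\mathcal R$, a contradiction.

In the queer case $\mathfrak c=\mathfrak{su}(n)$. If $\mathcal P\neq0$, then (3.2) shows that $K(\mathcal R,\mathcal R)$ lies in a plane at $o$. This is impossible, because $\mathfrak c\subset[\mathcal R,\mathcal R]$ has orbits of dimension at least 4. So $\mathcal P=0$ and $n\ge5$. The orbit of $\mathfrak c$ is then $\mathbb{CP}^4$, $S^9$ or $\mathbb{CP}^5$. Hence $\mathfrak h$ contains $\mathfrak{su}(4)$, acting on $V$ as $\mathbb C^4\oplus\mathbb R^2$. Its adjoint module occurs in $\mathcal R$ but not in $S$, a contradiction. $\square$

**Proposition 3.5.** *If $\mathfrak l$ and the isotropy are compact and $U\neq0$, then $\mathfrak g$ has no simple ideal.*

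*Proof.* By Proposition 3.4, a simple ideal $\mathfrak c$ has basic type. Lemma 3.3 applies with $Z\in[U,U]$. We have $\mathcal S=\mathcal P\oplus\mathcal R$, so $N>16$ and (3.2) give $\mathcal P=0$. On the other hand $\mathfrak m_{\bar1}\supset[U,\mathcal S]\neq0$.

*Step 1: $\mathfrak c=\mathfrak{su}(2)$.* Let $\mathcal A\subset\mathfrak m_{\bar1}$ be an irreducible $\mathfrak c$-module and let $0\ne a\in\mathcal A$. Suppose that $\mathcal A$ has dimension at least 2 over its commuting division algebra. Consider the spinors $t$ which are orthogonal to $a$ for every invariant pairing $\mathcal A\times\mathcal S\to\mathbb R$. They generate the $\mathfrak c$-module $\mathcal S$.

By (3.1) and (1.1), these spinors satisfy $K^\theta(a,a)\cdot t_\theta=0$. Moreover $K^\theta(a,a)$ is constant on the orbit of $a$. Therefore the same equation holds for all $t\in\mathcal S$, and $N\le16$. This is a contradiction.

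Hence $\mathfrak c=\mathfrak{su}(2)$ and $\mathfrak m_{\bar1}=\mathbb H^k$ for some $k$. A basic classical superalgebra with irreducible odd part has no real form with compact even part, because the odd part is a symplectic module. So $\mathfrak k/\mathfrak m$ is $\mathfrak{su}(m|2)$ or $\mathfrak{psu}(2|2)$, and $N=4m+4k$.

*Step 2: a bound on ranks.* Since the isotropy is compact, $\mathfrak u\cap\mathfrak h=0$. The algebra $\mathfrak c$ commutes with $\mathfrak u$, so it acts non-trivially on the space of $\mathfrak u$-orbits. Hence $\dim\mathfrak u\le8$ and $\dim U\le6$.

Take $\mu$ as in Lemma 1.3(a), and let $\mathcal S'\cong\mathbb C^m\otimes\mathbb C^2$ be the $B_\mu$-orthogonal complement of $\mathfrak m_{\bar1}$. Then $\mu([U,[\mathcal S',\mathcal S']])=0$, so $[\mathcal S',\mathcal S']\subset\mathfrak l$. Also $[\mathfrak l\cap\mathfrak m,\mathcal S']=0$. For $s\in\mathcal S'$ we obtain

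$$[[s,s],\mathfrak m_{\bar1}]=[s,[s,\mathfrak m_{\bar1}]]\subset[s,U].\tag{3.3}$$

So $[s,s]$ has rank at most 6 on $\mathfrak m_{\bar1}$.

*Step 3: the case $m=1$.* Here $[s,s]=X_0+X_1$, where $0\neq X_1\in\mathfrak c$ and $X_0$ commutes with $\mathfrak c$. The operators $X_0\pm X_1$ on $\mathbb H^k$ are conjugate, and their kernels meet in zero. So their rank is at least $2k$. Thus $k\le3$ and $N\le16$, a contradiction.

*Step 4: the case $m\ge2$.* The subspace $\mathcal Q=\mathbb C^2\otimes\mathbb C^2\subset\mathcal S'$ generates a central extension of $\mathfrak{psu}(2|2)$. The sum $T$ of the squares of an orthonormal basis $s_i$ of $\mathcal Q$ is central in it. For $y\in U$,
$$\mu([y,[y,T]])=2\sum_i B_\mu([y,s_i],[y,s_i]),$$
so $\mathcal Q$ annihilates the kernel of $T$ in $U$. Since $\mathfrak c\subset[\mathcal Q,\mathcal Q]$, equation (3.3) gives $\mathfrak m_{\bar1}=[\mathcal Q,U]=[T,[\mathcal Q,U]]$. Hence $T$ is invertible on $\mathfrak m_{\bar1}$.

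If $s\in\mathcal Q$ is a unitary matrix, the elements $[e^{i\phi}s,e^{i\phi}s]$ are central in the extension. Their mean over $\phi$ is a positive multiple of $T$, so for generic $\phi$ they are invertible on $\mathfrak m_{\bar1}$. By Step 2, $k=1$ and therefore $m\ge4$.

The algebra $\mathfrak{su}(m)$ has no non-trivial symplectic representation of real dimension at most 6. So it acts trivially on $U$ and is an ideal of $\mathfrak g$. This contradicts Step 1. $\square$

## 4. Heisenberg ideals with compact isotropy

Let $\mathfrak k'$ be ample, with $U\ne0$ and compact isotropy. Then $\mathfrak u\cap\mathfrak h=0$, and we identify $\mathfrak u$ with $W$. The first lemma adapts to null geodesics the analysis of Riemannian geodesic orbit nilmanifolds in [12].

### 4.1. The geodesic condition

The subspace $\mathfrak z\subset W$ contains a causal vector. If $\mathfrak z$ is Lorentzian, so is $W$. Otherwise $\mathfrak z$ has a null radical $\mathbb R\xi=[U,U]$, and $W\subset\xi^\perp$ by the argument used in Proposition 2.5. In both cases $W=\mathfrak z\oplus W_1$, with $W_1$ spacelike, $\mathfrak h$-invariant and orthogonal to $\mathfrak z$.

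Fix a future timelike vector $w_0\perp W_1$. Define an invertible skew operator $J$ on $W_1$ by
$$\langle Jy,y'\rangle=\langle w_0,[y,y']\rangle.$$
After conjugating (1.9) by an element of $\exp\mathrm{ad}\,U$, we may assume that $\mu_{w_0}(U)=0$. Then $\mathfrak l$ is the stabilizer of $\mu_{w_0}|_{\mathfrak u}$, and so $\mathfrak h\subset\mathfrak l$. The algebra $\mathfrak l$ acts on $W_1\cong\mathfrak u/\mathfrak z$, and $\mathfrak l/(\mathfrak h+\mathfrak z)=V/W$.

Consider the null vectors
$$v=w+p,\qquad w\in w_0+W^\perp\text{ timelike},\qquad p\in W_1.$$
The classes of these vectors $w$ span $V/W$.

**Lemma 4.1.** *The algebra $\mathfrak l$ acts on $W_1$ by skew operators which commute with $J$, and its orbit is orthogonal to $W_1$ at $o$. The field $X$ in (1.8) has the form $X=X'+p$, with $X'\in\mathfrak l$ and*
$$X'p=Jp.\tag{4.1}$$

*Proof.* Let $\pi(X')$ be the $W_1$-component of $X'_o$. Write $X=X'+p-\pi(X')$ with $X'\in\mathfrak l$. The condition $\mu_v([X,y])=0$ for $y\in W_1$ reads
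$$\langle p,X'y\rangle+\langle J(p-\pi(X')),y\rangle=0.$$

Setting $y=p$ gives $\langle p,X'p\rangle=\langle J\pi(X'),p\rangle$. Both sides depend on $X'$ only through its class in $V/W$, which is the class of $w$. For fixed $w$, the vector $p$ runs over a sphere. The left side is even in $p$ and the right side is odd, so both vanish.

Hence $\pi=0$ and $\mathfrak l$ acts by skew operators. The displayed equation now gives (4.1). Since $\mathfrak l$ preserves the bracket on $W_1$, it commutes with $J$. $\square$

### 4.2. Gödel universes

**Theorem 4.2.** *Assume that, for the full superalgebra $\mathfrak k$, both $\mathfrak l$ and the isotropy are compact and $U\ne0$. Then the background is a homogeneous plane wave or has the metric (0.2).*

*Proof.* We first show that the radical is transitive. Let $\mathfrak c$ be a simple ideal of $\mathfrak l$ which is not contained in $\mathfrak h+\mathfrak z$. By Proposition 3.5 it acts non-trivially on $W_1$. If its rank were at least 2, we would have $\dim W_1\geq6$ and $\dim V/W\ge4$, so $\dim V\geq11$. Hence $\mathfrak c=\mathfrak{su}(2)$.

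By (1.8) and Lemma 4.1, $X'$ fixes $\mu_w|_{\mathfrak l}$. By (4.1) it also fixes the functional $Y\mapsto\langle Yp,Jp\rangle$ on $\mathfrak l$. For generic $(w,p)$ both functionals are non-zero on $\mathfrak c$. They are also linearly independent on $\mathfrak c$, because $p$ can be rotated by $\mathfrak c$ while $w$ is kept fixed. So $X'$ has no component in $\mathfrak c$. Thus the centre of $\mathfrak l$ spans $V/W$, and the radical is transitive.

By Lemma 2.3, $W^\perp$ consists of invariant parallel fields. If $W$ is degenerate, Proposition 2.4 applies. Otherwise the two-step nilpotent algebra $\mathfrak u\oplus W^\perp$ is simply transitive, and $\mathfrak z$ is Lorentzian. It remains to prove that $\dim[U,U]=1$.

Take $w=w_0\in\mathfrak z$. Then $X'\in\mathfrak h+\mathfrak z$, so by (4.1) the algebra $\mathfrak h$ fixes no non-zero vector of $W_1$. Hence $W_1=[\mathfrak h,W_1]=U$. The normalizer $\mathfrak l$ of $U$ is therefore independent of $w_0$.

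Decompose $U$ into orthogonal irreducible $\mathfrak l$-modules $U_j$. By Lemma 1.3, a central element of $\mathfrak l$ acts invertibly on $U$. So the commuting algebra of $U_j$ is $\mathbb C$, with imaginary unit $I_j$. By (4.1), $J$ preserves each $U_j$, and it is a multiple of $I_j$ there. This holds for every $w_0$. Hence there are $Z_j\in\mathfrak z$ with
$$[y,y']=\sum_j\langle I_jy_j,y'_j\rangle Z_j .$$

Choose $p$ with all components $p_j\neq0$, and put $y=\sum k_jI_jp_j$ with $k_j\in\mathbb R$. Then $X'y=Jy$. The field $X$ is causal, so the squared length of $(e^{t\,\mathrm{ad}\,y}X)_o$ has a maximum at $t=0$. Its coefficient of $t^2$ is
$$|X'y|^2+|[y,p]|^2-\langle Jy,X'y\rangle=\Big|\sum_jk_j|p_j|^2Z_j\Big|^2\le0 .$$
So $[U,U]$ contains no spacelike vector, and it is a line. If this line is null, it is spanned by an invariant parallel field and Proposition 2.4 applies. If it is timelike, the metric is (0.2). $\square$

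## 5. Odd root vectors and null directions

In this section $\mathfrak k'$ is either an ample block $\mathfrak s$, for which we put $l=0$, or a Schrödinger subalgebra. We assume that $\mathfrak s_{\bar0}$ has a compact simple ideal and that $\bar{\mathfrak s}$ is of type $\mathfrak{sl}$, $\mathfrak{osp}$ or $D(2,1;a)$. We fix a compactly embedded Cartan subalgebra of $\mathfrak s_{\bar0}$ and denote by $(\alpha|\beta)$ the invariant form on weights.

### 5.1. The generic null vector

**Lemma 5.1.** *On some non-empty open set of null vectors $v$ there is a smooth family of inner automorphisms $\varphi_v$ with the following properties.*

*(a) The functional $\mu=\mu_v\circ\varphi_v$ is fixed by the Cartan subalgebra, and its stabilizer $\mathfrak g'_\mu$ does not depend on $v$.*

*(b) The complexified kernel of $B_\mu$ contains a root vector $s$, depending smoothly on $v$, of a fixed isotropic odd root $\alpha$.*

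*(c) For each non-zero compact semisimple ideal $\mathfrak c\subset\mathfrak s_{\bar0}$, let $\mu_{\mathfrak c}$ be the $\mathfrak c$-component of $\mu$. Then $B_{\mu-\mu_{\mathfrak c}}$ is positive definite on $\mathfrak s_{\bar1}$. In particular $\mu_{\mathfrak c}([s,\bar s])\neq0$.*

*Proof.* In the Schrödinger case we first apply Proposition 2.5(e). For generic $v$, the functional $\mu$ is non-zero on each compact simple ideal.

The functional $\mu-\mu_{\mathfrak c}$ is the average of $\mu$ over the group of $\mathfrak c$. So its form is semidefinite on $\mathfrak s_{\bar1}$, and its kernel $\mathcal A$ is a $\mathfrak c$-submodule of $\ker B_\mu$. Then $\mu_{\mathfrak c}$ vanishes on the $\mathfrak c$-module $[\mathcal A,\mathfrak s_{\bar1}]$, which therefore has no component in $\mathfrak c$. By invariance of the form of $\bar{\mathfrak s}$, the algebra $\mathfrak c$ acts trivially on $\mathcal A$. Hence $\mathcal A=0$, which proves (c).

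The component of $\mu-\mu_{\mathfrak c}$ in $[\mathfrak s_{\bar0},\mathfrak s_{\bar0}]$ preserves a definite form on $\mathfrak s_{\bar1}$, so it is elliptic. The same then holds for $\mu$, which can be conjugated into the Cartan subalgebra. The kernel of $B_\mu$ is now spanned by root vectors.

Non-isotropic odd roots occur only for $\mathfrak{osp}(m|2n)$ with $m$ odd. In that case the symplectic factor is non-compact, so $\mathfrak{so}(m)$ is the compact one. These roots vanish on it and are excluded by (c).

All the conditions are semialgebraic, so the choices can be made smoothly on an open set. $\square$

We transport the Cartan subalgebra by $\varphi_v$. Thus $\mu=\mu_v$ and $v\cdot s=0$. We normalize $X=[s,\bar s]$ by $X_o=v$. We have $[s,s]=0$ and $[X,s]=0$. There is a number $\tau\ne0$ such that $\beta(X)=\tau(\alpha|\beta)$ for all roots $\beta$ of $\bar{\mathfrak s}$.

Choose a basis of weight vectors $Y_\beta$ of $\mathfrak g'_{\mathbb C}$. We call $\beta$ **active** if $Y_\beta\notin(\mathfrak g'_\mu)_{\mathbb C}$ and $[Y_\beta,s]\neq0$. Let $r$ be the number of active weights. The weight $\alpha$ is extremal in $\mathfrak s_{\bar1}$, and $\mathfrak a$ acts trivially on $[U',\mathfrak s_{\bar1}]$. Hence $[Y_\beta,\bar s]=0$ for active $\beta$, and so

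$$[\bar s,[Y_\beta,s]]=-\beta(X)Y_\beta .\tag{5.1}$$

### 5.2. The trace identity

**Proposition 5.2.** *Put $r'=r+1$ if $\bar{\mathfrak s}=\mathfrak{psl}(2|2)$, and $r'=r$ otherwise. Then $r'\ge4$. If $r'\le5$, then $s=\sigma\otimes c$ at $o$, with $\sigma$ pure and $c\in\mathbb C^2$, and*
$$\sum_{\beta\text{ active}}\beta(X)=0.\tag{5.2}$$

*Proof.* Differentiate $v\cdot s=0$ along the null cone in a direction $w\in E$. We obtain $w\cdot s=-v\cdot\dot s$, where $\dot s$ lies in the sum of $[\mathfrak g',s]$ and the root space of $\alpha$. This root space has dimension 2 for $\mathfrak{psl}(2|2)$ and dimension 1 otherwise. Since $v\cdot[\mathfrak g'_\mu,s]=0$, it follows that $\dim E_{\mathbb C}\cdot s\le r'$.

By §1.1 this dimension is 4 if $s=\sigma\otimes c$ with $\sigma$ pure, and it is at least 6 otherwise. This proves the first two claims.

By (1.2), every $Y\in\mathfrak g'_{\mathbb C}$ satisfies

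$$v\cdot[Y,s]=v\cdot\nabla_{Y_o}s+(\nabla_vY)\cdot s.\tag{5.3}$$

The choice $Y=X$ gives $v\cdot\nabla_vs=0$. For $Y=[\bar s,t]$, the Killing equation gives

$$\langle Y_o,w\rangle=(t,w\cdot\bar s),\qquad\langle\nabla_vY,w\rangle=-(t,v\cdot\nabla_w\bar s).\tag{5.4}$$

Consider the operator $\mathcal Tt=[[\bar s,t],s]$ on $(\mathcal S'/\mathcal S'_v)_{\mathbb C}$. Its trace equals that of $Y\mapsto[\bar s,[Y,s]]$ on $(\mathfrak g'/\mathfrak g'_\mu)_{\mathbb C}$. By (5.1), this is minus the sum in (5.2).

Let $e_i$ be an orthonormal basis of $E$. Equations (5.3) and (5.4) give
$$v\cdot\mathcal Tt=\sum_i\Big((t,e_i\cdot\bar s)\,v\cdot\nabla_{e_i}s-(t,v\cdot\nabla_{e_i}\bar s)\,e_i\cdot s\Big).$$
The spinors $e_i\cdot s$ lie in $v\cdot\mathcal S'_{\mathbb C}$. By (5.3) and transitivity, so do the spinors $v\cdot\nabla_{e_i}s$. Therefore
$$\operatorname{tr}\mathcal T=2i\operatorname{Im}\sum_i(\bar s,e_i\cdot\nabla_{e_i}s).$$

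Now insert (1.4). Between two spinors of $\ker v$, only the component $\Phi_-$ of the flux contributes. The five-form drops out, because $\sum e_iF_-e_i=0$ for a four-form in dimension 8. What remains is a linear combination of
$$(\bar\sigma,H\cdot\sigma)\,\bar c^{\,T}\lambda_3c\qquad\text{and}\qquad(\bar\sigma,H'\cdot\sigma)\,\bar c^{\,T}\lambda_1c .$$

If $c^Tc=0$, then $\bar c^{\,T}\lambda_3c=\bar c^{\,T}\lambda_1c=0$. If $c^Tc\neq0$, then $\lambda_3c$ and $\lambda_1c$ are linearly independent, and the second equation (1.4) gives $H\cdot\sigma=H'\cdot\sigma=0$. In both cases the trace vanishes. $\square$

### 5.3. The case of four active weights

**Proposition 5.3.** *Assume the following.*

- *$r=4$, and $\beta(X)=\pm\tau$ for every active weight.*
- *$\mathfrak g'_{\mathbb C}$ has an ideal $\mathfrak{sl}(n)$, and $s$ generates a $\mathfrak g'$-module $\mathcal E=\mathbb C^{m}\otimes\mathbb C^n$ with $m,n\geq3$.*
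- *The complex orbit of $s$ is dense in the cone of decomposable tensors of $\mathcal E$.*

*Then the background is $AdS_5\times S^5$ or a homogeneous plane wave.*

*Proof.* The hypothesis $r=4$ gives

$$E\cdot s=E_{\mathbb C}\cdot s=v\cdot[\mathfrak g'_{\mathbb C},s].\tag{5.5}$$

*Step 1: the metric is conformally flat.* Below, $\equiv$ denotes equality modulo $v$. By (5.3) and (5.5), there is a real operator $f$ on $E$ with $v\cdot\nabla_xs=-(fx)\cdot s$.

Let $A\in\mathfrak{so}(V)$ satisfy $Av=fx$. By (1.2), $\nabla_xs$ and $As$ agree modulo $\ker v$. Hence $\nabla_xX\equiv fx$, and $f$ is skew.

Let $Y$ be $Y_\beta$ or $\bar Y_\beta$, with $\beta$ active. Differentiating $X_o=v$ along the cone and using (5.1), we see that the values of these fields span $E_{\mathbb C}$ modulo $v$. Equations (5.1) and (5.4) give $\nabla_vY\equiv-fY_o$. So
$$\pm\tau Y_o=[X,Y]_o\equiv-2fY_o.$$
The Killing identities give $\nabla_v[X,Y]=-R(Y,v)v-(\nabla X)\nabla_vY$. Substituting, we find $R(Y,v)v\equiv-\frac14\tau^2Y_o$.

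Thus the Jacobi operator on $v^\perp/v$ is scalar for an open set of null vectors, and hence for all of them. This forces the Weyl tensor to vanish.

*Step 2: $G=0$.* In Lemma 5.1 we may compose $\varphi_v$ with any element of the group of $\mathfrak g'_\mu$. All the spinors so obtained have the form $\sigma\otimes c$. By (5.5), their first-order variations span $[\mathfrak g'_{\mathbb C},s]$. So they are Zariski dense in the cone of decomposable tensors of $\mathcal E$, and every such tensor has rank one in $S_+\otimes\mathbb C^2$.

A linear space of rank one tensors in $S_+\otimes\mathbb C^2$ of dimension at least 3 has a common factor $c$. Since $m,n\ge3$, it follows that $\mathcal E\subset(S_+)_{\mathbb C}\otimes c$ for a single $c$.

No component of $\mathbb C^n\otimes\mathbb C^n$ occurs in $\mathfrak g'_{\mathbb C}$, so $[\mathcal E,\mathcal E]=0$. As $\dim\mathcal E>5$, §1.1 gives $c^Tc=0$. Then $L^\theta(\mathcal E,\bar{\mathcal E})$ vanishes at $o$, and hence everywhere by equivariance. The fields in $[\mathcal E,\bar{\mathcal E}]$ span the tangent space, so (1.7) gives $H=H'=0$.

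*Step 3: identification of the background.* By (1.6) the scalar curvature vanishes. By Step 1, $\nabla\mathrm{Ric}$ is totally symmetric and trace-free. By (1.8), $(\nabla_v\mathrm{Ric})(v,v)=0$ for all null $v$. Hence $\nabla\mathrm{Ric}=0$. For a conformally flat metric of zero scalar curvature, the equation $R\cdot\mathrm{Ric}=0$ says that $\mathrm{Ric}^2=k\,\mathrm{Id}$, and $k\geq0$ in Lorentzian signature.

If $k=0$, the metric is flat or $\mathrm{Ric}=\xi\otimes\xi$ with $\xi$ null, parallel and invariant. So the background is a homogeneous plane wave by Proposition 2.4.

If $k>0$, the metric is a product of two five-dimensional spaces of opposite constant curvature. It is $AdS_5\times S^5$, because $\mathrm{Ric}(v,v)\ge0$. For $v$ tangent to $AdS_5$ we have $\mathrm{Ric}(v,v)=0$, so $F_-=0$. The $j$-forms on $\mathbb R^{1,4}$ with this property for all $v$ form a proper submodule when $1\le j\le4$, so they vanish. Hence $F$ is a combination of the two volume forms, and its size is fixed by (1.6). $\square$

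## 6. Ample blocks and Schrödinger subalgebras

This section proves that the subalgebras of Section 5 occur only in the backgrounds (1) and (2) of Theorem 1.4. We need two preliminary lemmas. The treatment of boosts in the first one follows an idea of Kowalsky [20].

### 6.1. Restrictions on the even part

**Lemma 6.1.** *The even part of an ample block has at most one non-compact simple ideal $\mathfrak a$. If $\mathfrak a\not\cong\mathfrak{sl}_2(\mathbb R)$ and the background is not a homogeneous plane wave, then one of the following holds.*

*(a) The isotropy is compact, and $\mathfrak a$ is $\mathfrak{su}(1,k)$ with $k\le4$, $\mathfrak{so}(2,3)$ or $\mathfrak{so}(2,4)$.*

*(b) $\mathfrak a=\mathfrak{so}(2,k-1)$ with $k\in\{4,5\}$, and locally $M=AdS_k\times\Sigma$. The complementary ideal acts transitively on $\Sigma$.*

*Proof.* Suppose that there are two non-compact ideals. Then some spinor has non-zero weight under a hyperbolic element of each of them. Its square vanishes, which is impossible.

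If the isotropy is compact, $M$ fibres locally over the Hermitian symmetric space of $\mathfrak a$. The fibre has positive dimension, since $\mathfrak h$ fixes a vector. This gives (a).

Suppose that the hull of $\mathfrak h$ fixes a null vector $\xi$ and contains a null rotation. By Lemma 2.1 and Proposition 2.4, $\mu_\xi$ is nilpotent with a two-dimensional orbit. Then $\mathfrak a\cong\mathfrak{sl}_2(\mathbb R)$.

In the remaining case the hull contains a boost. It is induced by a hyperbolic element of $\mathfrak a$ which normalizes $\mathfrak h$. Its eigenvalues on $V$ and on $\mathfrak h$ are $0,\pm1$. Hence $\mathfrak a=\mathfrak a_{-1}+\mathfrak a_0+\mathfrak a_1$, and $\mathfrak h_{\pm1}$ has codimension one in $\mathfrak a_{\pm1}$.

Write $\mathfrak h_1=v\wedge E_1$ and $\mathfrak h_{-1}=v^*\wedge E_{-1}$, with $E_{\pm1}\subset E$ of dimension $j$. Since
$$[[v\wedge x,v^*\wedge y],v\wedge x]=\pm\,v\wedge\big(2\langle x,y\rangle x-|x|^2y\big),$$
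we have $E_1=E_{-1}$. If $j\ge4$, the flux vanishes by Lemma 2.2. Then the Dirac currents are parallel and the background is flat.

So $\dim\mathfrak a_1=j+1\le4$. The only Hermitian algebras with such a grading are $\mathfrak{sl}_2(\mathbb R)$, $\mathfrak{so}(2,3)$ and $\mathfrak{so}(2,4)$. In the last two cases $\mathfrak h\cap\mathfrak a=\mathfrak{so}(1,j+1)$. The orbits of the complementary ideal are tangent to the fixed space of this algebra, and (b) follows. $\square$

**Lemma 6.2.** *Let one of the compact algebras $\mathfrak{so}(m)$ with $m\ge5$, $\mathfrak g_2$, $\mathfrak{sp}(n)$ or $\mathfrak{su}(2)\oplus\mathfrak{sp}(n)$ with $n\geq2$ act effectively, transitively and isometrically on a Riemannian 6-manifold $\Sigma$. Then $\Sigma$ has no non-zero invariant one-form. Moreover every closed invariant complex three-form $G_0$ with $\langle G_0,G_0\rangle=0$ vanishes.*

*Proof.* Locally $\Sigma$ is one of the symmetric spaces $S^6$, $\mathbb{CP}^3$, $Gr_2(\mathbb R^5)$, $S^2\times S^4$, or it is $G_2/SU(3)$ or $SO(5)/U(2)$. The isotropy has maximal rank. So there are no invariant one-forms, and every closed invariant three-form is the differential of an invariant two-form.

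These differentials vanish in the symmetric cases and span a real line in the other two. Hence $G_0$ is a complex multiple of a real form, and $\langle G_0,G_0\rangle=0$ gives $G_0=0$. $\square$

### 6.2. Case of an ample block

**Theorem 6.3.** *If one of the blocks of Lemma 3.2 is ample, the background is $AdS_5\times S^5$ or a homogeneous plane wave.*

*Proof.* Backgrounds with $N>28$ are flat, $AdS_5\times S^5$ or the maximally supersymmetric plane wave (see [15, 9]). So we assume that $N\le28$ and that the background is not a homogeneous plane wave.

The squares of $\mathfrak s_{\bar1}$ cover the nine-dimensional null cone, so $9\le\dim\mathfrak s_{\bar1}\le28$. In particular $\mathfrak{psl}(2|2)$ and $D(2,1;a)$ do not occur.

The even part has no factor of type $\mathfrak{sl}(m)$ with $m\ge6$, or of type $\mathfrak{sp}(2n)$ with $n\ge4$. Their non-compact forms are excluded by Lemma 6.1. Their compact forms have no non-trivial orbit of dimension at most 10, except $\mathbb{CP}^5$, which has no invariant Lorentzian metric. We go through the rest of Kac's list.

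*(i) $\mathfrak{sl}(5|1)$.* The simple factor is $\mathfrak{su}(5)$, or it is $\mathfrak{su}(1,4)$ and the isotropy is compact. In both cases $\mathfrak h$ contains $\mathfrak{su}(4)$, acting on $V$ as $\mathbb C^4\oplus\mathbb R^2$. Its fixed space in $S$ has dimension 4 and contains $\mathfrak m_{\bar1}$. So $N\le14$, a contradiction.

*(ii) $\mathfrak{sl}(m|n)$ with $m,n\geq2$.* The bounds above give $m+n\le7$. The first factor has $r_1\le m-1$ active roots and the second has $r_2\le n-1$. On $X$ they take the values $-\tau$ and $\tau$ respectively. By Proposition 5.2, $r_1=r_2=2$. So $m,n\ge3$, and Proposition 5.3 shows that the background is $AdS_5\times S^5$.

*(iii) $\mathfrak{osp}(2|6)$.* The simple factor is compact by Lemma 6.1. There are at most five active roots, and all the numbers $(\alpha|\beta)$ have the same sign. This contradicts (5.2).

*(iv) $\mathfrak{osp}(5|2)$, $\mathfrak{osp}(6|2)$, $\mathfrak{osp}(3|4)$, $\mathfrak{osp}(4|4)$.* Write the superalgebra as $\mathfrak{osp}(m|2n)$ and take $\alpha=\varepsilon_1+\delta_1$. There are $r_1\le m-2$ active orthogonal roots and $r_2\le2n-1$ active symplectic roots, so $r\le5$.

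One of the two factors is compact. By Lemma 5.1(c) and $\mu(X)=0$, the $\delta_1$-coordinate of $\mu$ is non-zero. So the long root $-2\delta_1$ is active, and it counts twice in (5.2). Thus $r_1=r_2+1$. Now $r\ge4$ gives $r_1\geq3$ and $r_2\geq2$. Hence $m\ge5$ and $n\ge2$, a contradiction.

In all the remaining cases the odd part of $\bar{\mathfrak s}$ is irreducible. So $\mathfrak s_{\bar0}$ is semisimple and has a non-compact ideal $\mathfrak a$. Moreover $G\neq0$: otherwise $\lambda_2$ preserves the equations (1.4), and it defines an invariant complex structure on $\mathfrak s_{\bar1}=[\mathfrak a,\mathcal S]$.

*(v) The remaining cases with $\mathfrak a\not\cong\mathfrak{sl}_2(\mathbb R)$.* By Lemma 6.1, $\mathfrak a$ is $\mathfrak{so}(2,3)$, $\mathfrak{su}(1,3)$ or $\mathfrak{so}(2,4)$. The other factor is $\mathfrak{so}(m)$ with $m\ge5$ or $\mathfrak{sp}(n)$ with $n\geq2$.

If the isotropy is compact, the fibre over the symmetric space of $\mathfrak a$ has dimension at most 4. It is therefore $S^4$, and $\mathfrak h$ fixes no vector, a contradiction.

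If $M=AdS_5\times\Sigma$, the compact factor is $\mathfrak{sp}(n)$, which has no five-dimensional orbit.

If $M=AdS_4\times\Sigma$, then $G$ is a closed invariant three-form on $\Sigma$. It vanishes by (1.6) and Lemma 6.2, again a contradiction.

*(vi) The remaining cases with $\mathfrak a\cong\mathfrak{sl}_2(\mathbb R)$.* There is a compact ideal $\mathfrak c$ equal to $\mathfrak{so}(m)$ with $m\ge7$, to $\mathfrak g_2$, or to $\mathfrak{sp}(3)$. It is not transitive, since it commutes with $\mathfrak a$. Its orbits have dimension at least 7. In the first two cases this holds because $\mathfrak s_{\bar0}=\mathfrak a\oplus\mathfrak c$, and $\mathfrak{sp}(3)$ has no smaller non-trivial orbit.

So the orbit is one of the symmetric spaces $S^7$, $S^8$, $S^9$, $G_2/SO(4)$, $\mathbb{HP}^2$, or it is $Spin(7)/G_2$. None of these has a non-zero invariant one-form, invariant two-form, or closed invariant three-form. Therefore $G$ is a three-form on the Lorentzian normal space of the orbit, which has dimension at most 3. Such a form is zero or invertible on spinors. By (1.5), $G=0$, a contradiction. $\square$

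### 6.3. Case of a Schrödinger subalgebra

**Theorem 6.4.** *If $\mathfrak k$ contains a Schrödinger subalgebra, the background is $AdS_5\times S^5$ or a homogeneous plane wave.*

*Proof.* By Proposition 2.5, $\mathfrak q$ is transitive on $\Sigma$, and $\dim\Sigma=7-l\in\{5,6\}$. By Kac's list there are two possibilities:

- $\mathfrak q$ is one of the algebras of Lemma 6.2;
- $\bar{\mathfrak s}$ is $D(2,1;a)$, $\mathfrak{psl}(2|2)$, $\mathfrak{sl}(2|3)$ or $\mathfrak{sl}(2|4)$.

Consider the first possibility. If $l=2$, then $\Sigma=SO(6)/SO(5)$ and $\mathfrak s_{\bar1}=\mathbb R^2\otimes\mathbb R^6$. The algebra $\mathfrak{so}(5)\subset\mathfrak h$ has fixed vectors in $\mathfrak s_{\bar1}$ but none in $S$, a contradiction.

If $l=1$, the isotropy of $\Sigma$ acts on $E=\xi^\perp/\xi$. It fixes the plane of the two null rotations and no vector of $T\Sigma$, so $E=\mathbb R^2\oplus T\Sigma$. By Lemma 2.2, $F_0$ is determined by an invariant one-form on $\Sigma$, and $G_0$ is an invariant three-form on $\Sigma$. The pull-back of $G_0$ to a leaf of $\xi^\perp$ is the restriction of $G$, so $G_0$ is closed. Also $\langle G_0,G_0\rangle=\langle G,G\rangle=0$. Lemma 6.2 gives $\Phi_0=0$, which contradicts Proposition 2.5(c).

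For the second possibility we use Section 5. By Lemma 5.1(c), $\mu$ is non-zero on $\mathfrak a$, so $\mathfrak a$ has one active root $\beta_0$. The active weights of $U'$ are among the $l$ weights $\gamma$ which restrict to $\frac12\beta_0$ on $\mathfrak a$. If such a weight is not active, then $\gamma(X)=0$. Since $\mathfrak q$ acts through $\mathfrak{so}(l)$,

$$\sum_\gamma\gamma(X)=\tfrac l2\,\beta_0(X)\neq0.\tag{6.1}$$

For $D(2,1;a)$ and $\mathfrak{psl}(2|2)$ we have $r'\le5$. Each simple factor has one active root. The sum of these roots is $-2\alpha$, which vanishes on $X$. So (6.1) contradicts (5.2).

Finally let $\bar{\mathfrak s}=\mathfrak{sl}(2|n)$ with $n\in\{3,4\}$. Take $\alpha=\varepsilon_1-\delta_1$, so that $\beta_0(X)=-\tau$. Let $\gamma$ be an active weight of $U'$, and let $s'$ be a root vector of $\varepsilon_1-\delta_2$. Since $Y_\gamma$ commutes with $\mathfrak{sl}(n)$, the element $[Y_\gamma,s']$ is non-zero.

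The brackets of this element with $s$ and $\bar s$ lie in $U'_{\mathbb C}$ and have non-zero $\mathfrak{sl}(n)$-weight. So they vanish, and $X$ annihilates $[Y_\gamma,s']$. This gives $\gamma(X)=-\tau$. By (6.1), $l=2$ and exactly one weight of $U'$ is active. Hence $r\le n+1\le5$, and (5.2) gives $r=4$.

The spinor $s$ generates the $\mathfrak s_{\bar0}$-module $\mathbb C^2\otimes\mathbb C^n$. Its bracket with $U'_{\mathbb C}$ is a single copy of $\mathbb C^n$, which $U'$ annihilates by Lemma 1.3(c). So $\mathcal E=\mathbb C^3\otimes\mathbb C^n$, and the orbit of $s$ is dense in the cone of decomposable tensors. Proposition 5.3 completes the proof. $\square$

## 7. The classification

### 7.1. Proof of Theorem 1.4

Apply Lemma 3.2 to every non-compact simple ideal of $\mathfrak g$. If $\mathfrak g$ is reductive, apply it also to every simple ideal of basic type. We obtain commuting subalgebras $\mathfrak s^1,\dots,\mathfrak s^k,\mathfrak k'$ with
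$$\mathcal S=\mathfrak s^1_{\bar1}\oplus\dots\oplus\mathfrak s^k_{\bar1}\oplus\mathcal S',$$
where the $\mathfrak s^i$ are blocks and $\mathfrak g'$ has no non-compact simple ideal. By Lemma 1.2, one of these subalgebras is ample. If it is a block, Theorem 6.3 applies. So assume that $\mathfrak k'$ is ample. There are three cases.

*$\mathfrak g$ is reductive.* Then $\mathfrak g'$ is compact and transitive. The blocks commute with it, so $\mathfrak g$ is compact. The simple ideals of $\mathfrak g'$ have tangent or queer type, and by Proposition 3.4 there are none. Hence $\mathfrak g'$ is abelian. The metric is flat and the flux vanishes.

*$\mathfrak g$ is not reductive and the isotropy of $\mathfrak g'$ is not compact.* Then $\mathfrak g'$ is not reductive either. Proposition 2.5 and Theorem 6.4 apply.

*$\mathfrak g$ is not reductive and the isotropy of $\mathfrak g'$ is compact.* By Lemma 4.1, a non-compact simple Levi factor of $\mathfrak g'$ would act trivially on $U$, so it would be an ideal. Hence the Levi subalgebra of $\mathfrak g'$ is compact. No non-compact simple algebra can then commute with $\mathfrak g'$, so $k=0$ and $\mathfrak k'=\mathfrak k$. Theorem 4.2 applies. $\square$

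### 7.2. Backgrounds with five-form flux only

**Corollary 7.1.** *A type IIB background with vanishing three-forms and more than 16 Killing spinors is locally $AdS_5\times S^5$ or a homogeneous plane wave.*

*Proof.* By (1.6) its scalar curvature vanishes, whereas the metric (0.2) has positive scalar curvature. $\square$

**Remark 7.2.** Theorem 1.4 classifies the local geometries. It does not list the values of the parameters in (0.1) and (0.2) for which a given number $N>16$ is attained.
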